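# The Surface Topography of a Magnetic Fluid far from Onset — Amplitude, Wavenumber and Shape of the Patterns of Least Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The normal field instability of a deep magnetic liquid is analysed without an expansion in the amplitude, for any concave magnetization law, including the Langevin law. For a large magnetic Bond number $N$ we prove that the least free energy per area, in units of the surface tension, is $-e_0N^2+cN^{2/3}+o(N^{2/3})$. The coefficient $e_0$ is explicit, and $c$ lies between explicit positive bounds. The height distribution of the minimizing patterns converges to a profile without adjustable parameters, and their spectrum is concentrated at wavenumbers of order $N^{-1/3}$ times the critical one. For a linear magnetization law the height thus grows as the square of the applied induction, and the spacing as its power $2/3$. For this law we also prove that the share of the fundamental Fourier mode tends to zero with increasing susceptibility, even at the critical field.

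## 1. Introduction

Most of what is known analytically about pattern formation concerns the neighbourhood of a threshold, where a few modes describe the pattern. In conservative systems one can go further, because bounds on the free energy remain available when expansions fail. A standard example of such a system is a magnetic liquid in a vertical field, whose surface breaks up into peaks above a critical induction $B_c$ (Cowley & Rosensweig 1967).

Gailitis (1977) minimized the energy of this system for small amplitudes. Friedrichs & Engel (2001) included the wavenumber in the minimization and found that it decreases with the field. Their expansion assumes a linear magnetization law, and for hexagons it fails above a susceptibility of $1.05$. Gollwitzer *et al.* (2006) therefore compared their radioscopic measurements with finite element computations at the fixed critical wavenumber. They found quantitative agreement, and a shape dominated by the fundamental Fourier mode. They did not compute the preferred wavenumber, and they asked whether the higher harmonics stay small at larger susceptibility.

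Since then, bifurcation theory has been developed for nonlinear magnetization laws (Groves, Lloyd & Stylianou 2017; Groves & Horn 2018) and for localized radial patterns (Hill, Lloyd & Turner 2021), again at small amplitude. Parini & Stylianou (2018) studied existence without a smallness assumption, but not the height or spacing of the peaks. Large peaks have been described by assumed or approximate shapes (Lange, Langer & Engel 2000; Li *et al.* 2024). We know of no derivation of their height and spacing from the full energy.

The closest results belong to another system. Choksi, Kohn & Otto (1999) obtained the energy scaling of domains in uniaxial ferromagnets by matching a trial pattern with a lower bound valid for all patterns. Otto & Viehmann (2010) proved that the prefactor has a limit. We adopt the strategy of matching bounds. In the liquid, however, the thickness and composition of the patterned layer are themselves unknown, and the field equation is nonlinear.

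The purpose of this article is to determine the topography of least energy in the strongly nonlinear regime. Section 2 derives an exact splitting of the energy, and §3 the asymptotic estimates. The results on amplitude, wavenumber and shape follow in §4 and are discussed in §5.

## 2. Variational methods

We first define the energy and the limiting profile. We then split off the leading part of the energy and evaluate the remainder for two trial surfaces.

### 2.1. The free energy

An infinitely deep liquid of density $\rho$ and surface tension $\sigma$ is exposed to a vertical induction $B_0$. We measure inductions in units of $B_0$, fields and magnetizations in $H_a=B_0/\mu_0$, lengths in $\ell=B_0^2/(\mu_0\rho g)$, and energies per area in $\rho g\ell^2=\sigma N^2$. Here

$$N=k_c\ell=\frac{B_0^2}{\mu_0\sqrt{\rho g\sigma}},\qquad k_c=\sqrt{\rho g/\sigma},\qquad \delta=N^{-2/3}.$$

The scaled magnetization $M(H)$ is assumed to be continuously differentiable, increasing and concave, with $M(0)=0$. Then $M/H$ is non-increasing. We put $P(H)=\int_0^HM$.

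Limits $\delta\to0$ are taken at a fixed scaled law, and constants $C$ depend only on this law. For $M=\chi H$ this is the limit of strong fields. With $\mu=1+\chi$ and $\varepsilon=B_0^2/B_c^2-1$, the linear threshold gives

$$N=2(1+\varepsilon)\mu(\mu+1)/\chi^2. \tag{2.1}$$

For a saturating law it is the limit of small $\rho g\sigma$ at fixed $B_0$.

A surface is a continuous function $z=\zeta(\mathbf x)$, $\mathbf x\in\mathbb R^2$, with integrable gradient, periodic on an arbitrary lattice and with horizontal average $\langle\zeta\rangle=0$. Let $u$ be the indicator function of $z<\zeta$, and $u_0$ that of $z<0$. The magnetic energy density is

$$w(u,\mathbf B)=\max_{\mathbf H}\,[\mathbf H\cdot\mathbf B-U(u,\mathbf H)],\qquad U=\tfrac12|\mathbf H|^2+uP(|\mathbf H|).$$

Relative to the flat state, the usual sum of surface, hydrostatic and magnetic energy (Rosensweig 1985) is

$$F=\delta^3\big\langle\sqrt{1+|\nabla\zeta|^2}-1\big\rangle+\tfrac12\langle\zeta^2\rangle+E_m,\qquad E_m=\inf_{\mathbf B}\int\big[\langle w(u,\mathbf B)\rangle-w(u_0,\mathbf e_z)\big]\,dz. \tag{2.2}$$

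The infimum runs over periodic solenoidal fields with $\int\langle|\mathbf B-\mathbf e_z|^2\rangle dz<\infty$, and its Euler equation is $\operatorname{curl}\mathbf H=0$. Flux conservation implies $\langle B_z\rangle=1$ at almost every height.

We write $\theta(z)=\langle u\rangle$ for the area fraction of liquid at height $z$. Its inverse $\zeta^*(s)$, $0<s<1$, is the decreasing rearrangement of $\zeta$, that is, the height exceeded on a fraction $s$ of the plane. The symbol $\|\cdot\|$ denotes the root mean square over the plane or over $(0,1)$.

### 2.2. The limiting profile

Consider vertical columns of liquid with area fraction $s$. The field $h(s)$ is the same inside and between them, so that

$$h+sM(h)=1.$$

It decreases from $h(0)=1$ to $H_f=h(1)$, the field below a flat surface. The energy density of this mixture is

$$W(s)=\max_{H\ge0}\,[H-\tfrac12H^2-sP(H)],\qquad W'(s)=-P(h(s)).$$

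We define

$$Z(s)=P(h(s))-p_0,\qquad p_0=W(0)-W(1)=P(H_f)+\tfrac12M(H_f)^2. \tag{2.3}$$

This is the ferrohydrostatic Bernoulli relation for such columns. The function $Z$ has zero mean and decreases strictly from $z_+$ to $z_-$, where

$$z_-=-\tfrac12M(H_f)^2,\qquad A=z_+-z_-=\int_{H_f}^1M\,dH. \tag{2.4}$$

Let $I=[z_-,z_+]$, and let $\Theta(z)$ be the inverse of $Z$, continued by $1$ below $I$ and by $0$ above it.

Since $W(\theta)-W(u_0)=\int_0^1W'(s)\,[\mathbf 1_{z<\zeta^*(s)}-u_0]\,ds$, integration over $z$ gives

$$\int[W(\theta)-W(u_0)]\,dz=-\int_0^1Z\zeta^*\,ds. \tag{2.5}$$

The same holds with $\Theta,Z$ in place of $\theta,\zeta^*$. Choosing $\mathbf H=h(\theta(z))\mathbf e_z$ in the definition of $w$ shows that $\langle w\rangle\ge W(\theta)$. This is the classical Wiener bound for composites (see Milton 2002), applied at each height. Hence $E_m\ge-\int Z\zeta^*ds$, and the *excess energy* satisfies

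$$X:=F+\tfrac12\|Z\|^2\ \ge\ \tfrac12\|\zeta^*-Z\|^2. \tag{2.6}$$

### 2.3. Splitting of the energy

We introduce the reference quantities

$$\bar H(z)=h(\Theta(z)),\qquad \bar M=M(\bar H),\qquad \nu=1+u\bar M/\bar H,\qquad \bar B=\nu\bar H=1+\bar M(u-\Theta).$$

They satisfy $1\le\nu\le\mu_f:=1/H_f$, and $d\bar H/dz=1/\bar M$ on $I$. We write $\mathbf B=\bar B\mathbf e_z+\mathbf b$ with $\mathbf b=(\mathbf b_\perp,b_z)$, and call $(\zeta,\mathbf b)$ a *pair* if $\mathbf B$ is admissible in (2.2). Put

$$D=w(u,\mathbf B)+U(u,\bar H\mathbf e_z)-\bar HB_z.$$

Then $\langle w\rangle=\langle D\rangle+W(\Theta)+(\Theta-\theta)P(\bar H)$. Moreover $P(\bar H)=p_0+[z]$, where $[z]$ is the point of $I$ nearest to $z$. With $d=|\zeta-[\zeta]|$ we obtain

$$\int(\theta-u_0)P(\bar H)\,dz=\Big\langle\int_0^\zeta(p_0+[z])\,dz\Big\rangle=\tfrac12\langle\zeta^2-d^2\rangle,$$

and in the same way $\int(\Theta-u_0)P(\bar H)\,dz=\frac12\|Z\|^2$. Together with (2.5) this yields the exact identity

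$$X=\delta^3\big\langle\sqrt{1+|\nabla\zeta|^2}-1\big\rangle+\tfrac12\langle d^2\rangle+\inf_{\mathbf b}\int\langle D\rangle\,dz. \tag{2.7}$$

Next we bound $D$. The function $P(|\mathbf H|)$ is convex in $\mathbf H$ and concave in $|\mathbf H|^2$. Therefore

$$\tfrac12|\mathbf q|^2\le U(u,\bar H\mathbf e_z+\mathbf q)-U(u,\bar H\mathbf e_z)-\bar Bq_z\le\tfrac12\nu|\mathbf q|^2,$$

and a Legendre transformation gives

$$\frac{|\mathbf b|^2}{2\nu}\le D\le\frac{|\mathbf b|^2}{2}. \tag{2.8}$$

For a linear law the left inequality is an equality. In general we need the sharper bound

$$D\le(1+2\mu_f|\mathbf b_\perp|)\frac{|\mathbf b_\perp|^2}{2\nu}+b_z^2. \tag{2.9}$$

For $|b_z|\ge|\mathbf b_\perp|$ it follows from (2.8). Otherwise we apply (2.8) to $b_z\mathbf e_z$ and then switch on $\mathbf b_\perp$. The derivative of $w$ with respect to $|\mathbf B|^2/2$ is $1/(1+uM(H)/H)$, where $H+uM(H)=|\mathbf B|$. Along the way $H\le\bar H+|\mathbf b|$, so that $M(H)/H\ge\bar M/(\bar H+|\mathbf b|)$. The derivative is thus at most $(1+\mu_f|\mathbf b|)/\nu$, and $|\mathbf b|\le2|\mathbf b_\perp|$ gives (2.9).

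These bounds suggest the reduced energy

$$\mathcal J_\delta=\delta^3S+K+V,$$

$$S=\langle|\nabla\zeta|\rangle,\qquad K=\int\Big\langle\frac{|\mathbf b_\perp|^2}{2\nu}\Big\rangle dz,\qquad V=\int\Big\langle\frac{b_z^2}{2\nu}\Big\rangle dz+\tfrac12\langle d^2\rangle.$$

The surface term in (2.7) lies between $\delta^3(S-1)$ and $\delta^3S$. Hence

$$X\ge\min_{\mathbf b}\mathcal J_\delta-\delta^3. \tag{2.10}$$

### 2.4. Trial surfaces

We treat ridges ($n=1$) and hexagons ($n=2$) together. For ridges the cell is $|x_1|\le a$, we put $s=|x_1|/a$, and $\mathbf x$ stands for $(x_1,0)$. For hexagons the cell is a regular hexagon of inradius $a$, and $s(\mathbf x)$ is the area fraction of the concentric parallel hexagon through $\mathbf x$. In both cases $s$ is uniformly distributed, and $\operatorname{div}(\mathbf xf(s))=n\,(sf)'$.

We choose

$$\zeta=Z(s),\qquad \mathbf b_\perp=-\frac{\mathbf x}{ns}\,\partial_z\Psi,\qquad b_z=0,\qquad \Psi=\bar M\,[\min(s,\Theta)-s\Theta].$$

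The function $\Psi$ is Lipschitz, vanishes at $s=0$ and $s=1$, and satisfies $\partial_s\Psi=\bar B-1$. Thus $\mathbf B$ is solenoidal, also across the surface and the cell boundaries, and $V=0$.

Outside $I$ we have $\Psi=0$. On $I$, the derivative $\partial_z\Psi$ equals $(1+M'(\bar H))s/\bar M$ in the liquid and $-(1-s)/\bar M$ outside it. The mean of $|\mathbf x|^2$ on a hexagonal contour is $\frac{10}{9}a^2s$. Consequently $S=S_n/a$ and $K=K_na^2$, where, with $m=(1+M'(\bar H))^2/(1+\bar M/\bar H)$,

$$S_1=A,\qquad K_1=\frac16\int_I\big[m\Theta^3+(1-\Theta)^3\big]\frac{dz}{\bar M^2}, \tag{2.11}$$

$$S_2=2\int_I\sqrt\Theta\,dz,\qquad K_2=\frac5{36}\int_I\Big[\frac{m\Theta^2}2+\int_\Theta^1\frac{(1-s)^2}s\,ds\Big]\frac{dz}{\bar M^2}. \tag{2.12}$$

Minimization over $a$ gives $\mathcal J_\delta=c_n\delta^2$ with

$$c_n=3\,(S_n^2K_n/4)^{1/3}. \tag{2.13}$$

By (2.7) and (2.8), the trial surfaces satisfy, for every $\delta$ and $a$,

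$$X\le\delta^3S_n/a+\mu_fK_na^2. \tag{2.14}$$

For a linear law the factor $\mu_f$ may be omitted.

## 3. Asymptotic methods

In this section $\mathcal C$ is any class of surfaces that is closed under horizontal stretching and contains one of the two trial families. The main example is the class of all periodic surfaces, with any number and arrangement of peaks in a cell.

### 3.1. Horizontal stretching

Replacing a pair by $\zeta(\mathbf x/t)$ and $(t\mathbf b_\perp,b_z)(\mathbf x/t,z)$ gives another pair, and

$$(S,K,V)\mapsto(S/t,\ t^2K,\ V). \tag{3.1}$$

With $t=\delta$ we find

$$j(\delta):=\delta^{-2}\inf\mathcal J_\delta=\inf\,(S+K+V/\delta^2),$$

where the infima run over pairs with $\zeta\in\mathcal C$. The right-hand side does not decrease as $\delta\downarrow0$, and it is bounded by $c_n$. Hence

$$c=c(\mathcal C)=\lim_{\delta\to0}j(\delta)\le c_n \tag{3.2}$$

exists.

We call a family of pairs *optimal* if $\mathcal J_\delta=(c+o(1))\delta^2$. Every optimal family satisfies

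$$V=o(\delta^2),\qquad \delta S\to\tfrac23c,\qquad K/\delta^2\to\tfrac13c. \tag{3.3}$$

Indeed, stretching by $2$ and evaluating $\mathcal J_{2\delta}$ gives $4\mathcal J_\delta-3V\ge4\delta^2j(2\delta)$, which proves the first claim. Any limit point $(S_0,K_0)$ of $(\delta S,K/\delta^2)$ then obeys $S_0+K_0=c$, and by (3.1) also $S_0/t+t^2K_0\ge c$ for all $t>0$. Differentiation at $t=1$ yields $S_0=2K_0$.

### 3.2. Return to the nonlinear law

We now show that

$$\inf_{\mathcal C}X=(c+o(1))\,\delta^2. \tag{3.4}$$

The lower bound follows from (2.10). For the upper bound we must exclude that the energy concentrates where $\mathbf b$ is large.

Let $\mathbf b$ minimize $K+V$ for a given $\zeta$. We claim that

$$\int\big\langle|\mathbf b|^2\ln_+(|\mathbf b|/t_0)\big\rangle\,dz\le C\int\langle|\mathbf b|^2\rangle\,dz, \tag{3.5}$$

with $t_0$ and $C$ independent of the surface and its period. The argument follows the ideas of Stein (1969) and Gehring (1973).

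By minimality $\mathbf b=\nu\nabla\psi$, where $\operatorname{div}[\nu\nabla\psi+(\bar B-1)\mathbf e_z]=0$ and $|\bar B-1|\le M(1)$. Let $Q$ be any cube and $2Q$ its concentric double, and denote averages by subscripts. We test the equation with $\xi^2(\psi-\psi_{2Q})$, where $\xi$ is a cut-off between $Q$ and $2Q$, and apply the Sobolev–Poincaré inequality. This gives

$$(|\mathbf b|^2)_Q\le C_1\big[(|\mathbf b|^{6/5})_{2Q}\big]^{5/3}+C_1. \tag{3.6}$$

Put $t_0^2=2C_1$. Take a cube $Q_0$, centred at the origin and so large that $(|\mathbf b|^2)_{Q_0}\le t_0^2$. For $t\ge t_0$ let $Q_i$ be the maximal dyadic subcubes on which the average of $|\mathbf b|^2$ exceeds $t^2$. These averages are at most $8t^2$, and $|\mathbf b|\le t$ almost everywhere in the rest of $Q_0$.

Let $Y^{6/5}$ be the uncentred maximal function of $|\mathbf b|^{6/5}\mathbf 1_{2Q_0}$ over cubes. By (3.6), $Y>t/t_0$ on each $Q_i$. Therefore

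$$\int_{Q_0\cap\{|\mathbf b|>t\}}|\mathbf b|^2\le8t^2\,\big|\{Y>t/t_0\}\big|.$$

We integrate against $dt/t$ and use the boundedness of the maximal operator on $L^{5/3}$:

$$\int_{Q_0}|\mathbf b|^2\ln_+(|\mathbf b|/t_0)\le4t_0^2\int Y^2\le C\int_{2Q_0}|\mathbf b|^2.$$

Dividing by the base area of $Q_0$ and letting $Q_0$ grow proves (3.5).

Now fix a large number $\tau$. Take an optimal family for the parameter $\delta_1=\tau\delta$, with minimizing fields $\mathbf b$, and stretch it by $t=1/\tau$. We insert the stretched pair in (2.7), using (2.9) where $|\mathbf b|\le\sqrt\tau$ and (2.8) elsewhere. In terms of the unstretched pair,

$$X\le\frac1{\tau^2}\Big[\delta_1^3S+\Big(1+\frac{2\mu_f}{\sqrt\tau}\Big)K+\frac12\int\big\langle|\mathbf b|^2\mathbf 1_{|\mathbf b|>\sqrt\tau}\big\rangle dz\Big]+2\mu_fV.$$

By (3.5) the integral is at most $C\delta_1^2/\ln\tau$. By (3.3), $V=o(\delta^2)$ at fixed $\tau$. Hence $\limsup\delta^{-2}\inf_{\mathcal C}X\le c+C/\ln\tau$, and $\tau\to\infty$ proves (3.4).

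### 3.3. Estimates in Fourier space

Consider any pair with $V\le1$. Horizontal Fourier coefficients carry a hat, $k=|\mathbf k|$, and all sums omit $\mathbf k=0$.

Long waves are controlled by the magnetic energy. Put $G=B_z-1=\bar M(u-\Theta)+b_z$. From $\langle G\rangle=0$ and $\int_{\mathbb R\setminus I}\langle(u-\Theta)^2\rangle dz=\langle d\rangle$ we get

$$\int(\theta-\Theta)^2dz\le CV,\qquad\int_{\mathbb R\setminus I}\langle G^2\rangle\,dz\le CV^{1/2}. \tag{3.7}$$

Flux conservation reads $\partial_z\hat G_{\mathbf k}=-i\mathbf k\cdot\hat{\mathbf b}_{\perp\mathbf k}$. We multiply $\hat G_{\mathbf k}$ by a function that equals $1$ on $I$ and falls linearly to zero within a distance $\eta$. Wirtinger's inequality then gives

$$\frac{\pi}{A+2\eta}\|\hat G_{\mathbf k}\|_{L^2(I)}\le k\,\|\hat{\mathbf b}_{\perp\mathbf k}\|_{L^2(\mathbb R)}+\eta^{-1}\|\hat G_{\mathbf k}\|_{L^2(\mathbb R\setminus I)}.$$

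We choose $\eta=V^{1/8}$, or let $\eta\to0$ if $V=0$. Since $\hat G_{\mathbf k}=\bar M\hat u_{\mathbf k}+\hat b_{z\mathbf k}$, Minkowski's inequality yields, for every $\Omega>0$,

$$\Big[\sum\min(k^{-2},\Omega)\int_I\bar M^2|\hat u_{\mathbf k}|^2dz\Big]^{1/2}\le\frac{A+2V^{1/8}}\pi\Big[\sqrt{2\mu_fK}+C\sqrt\Omega\,V^{1/8}\Big]. \tag{3.8}$$

Short waves are controlled by the surface energy. Let $L(z)$ be the length per unit area of the contour at height $z$, so that $S=\int L\,dz$ by the coarea formula. The average $\langle|u(\mathbf x+\mathbf y)-u(\mathbf x)|^2\rangle$ is at most the integral per unit area of $|\mathbf y\cdot\mathbf n|$ along the contour, where $\mathbf n$ is its normal. Averaging over the directions of $\mathbf y$ at $|\mathbf y|=t$ gives

$$\sum J_0(kt)|\hat u_{\mathbf k}|^2\ge\theta(1-\theta)-Lt/\pi,\qquad\text{where}\quad\sum|\hat u_{\mathbf k}|^2=\theta(1-\theta). \tag{3.9}$$

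This is the inequality behind Porod's law; for its use in nonlocal isoperimetric problems see Bleher, Brazke & Nill (2026).

We combine the two estimates by means of the identities

$$\frac{1-J_0(kr)}{k^2}=\int_0^rt\ln(r/t)J_0(kt)\,dt,\qquad J_0(kR)^2=\frac1\pi\int_0^\pi J_0(2kR\sin\phi)\,d\phi.$$

For $r=2R\sin\phi$ the averages of $r^2$ and $r^3$ are $2R^2$ and $32R^3/(3\pi)$. Integrating (3.9) against the positive weight $t\ln(r/t)$ and averaging over $\phi$, we find

$$\sum\frac{1-J_0(kR)^2}{k^2}|\hat u_{\mathbf k}|^2\ge\tfrac12\theta(1-\theta)R^2-\beta LR^3,\qquad\beta=\frac{32}{27\pi^2}. \tag{3.10}$$

The weight on the left is at most $\min(k^{-2},R^2/2)$.

Now take an optimal family and stretch it by $1/\delta$, so that $S+K\to c$ and $V\to0$. Put $\alpha(z)=\pi^2\bar M^2/(2\mu_fA^2)$, $R(z)=(\alpha\beta)^{-1/3}$ and $\Omega=\max_IR^2/2$. Then (3.8) and (3.10) give

$$K\ge\int_I\big[\tfrac12\alpha^{1/3}\beta^{-2/3}\theta(1-\theta)-L\big]\,dz-o(1).$$

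We add $S$ and use (3.7) to replace $\theta$ by $\Theta$. The result is

$$c\ge c_-:=\frac{9\pi^2}{2^{14/3}}\,(\mu_fA^2)^{-1/3}\int_I\bar M^{2/3}\,\Theta(1-\Theta)\,dz>0. \tag{3.11}$$

## 4. Results

We call a family of surfaces *minimizing* in $\mathcal C$ if its energy exceeds the infimum by $o(\delta^2)$. Such families always exist, and they include exact minimizers. By (2.10) and (3.4) they form optimal families when paired with the fields that minimize $K+V$. We discuss in turn their amplitude, their wavenumber and their shape.

### 4.1. Scaling behaviour of the energy and the amplitude

Equations (3.2), (3.4) and (3.11) prove the main result. *For every magnetization law of §2.1 and every class $\mathcal C$ of §3, the least free energy per area, $f_{\min}$ in physical units, satisfies*

$$\boxed{\ \frac{f_{\min}}\sigma=-\tfrac12\|Z\|^2N^2+c\,N^{2/3}+o(N^{2/3}),\qquad0<c_-\le c\le c_n.\ } \tag{4.1}$$

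*For the class of all periodic surfaces, $c\le\min(c_1,c_2)$.* A weaker statement holds at every field. By (2.6) and (2.14), $f_{\min}/\sigma$ exceeds the first term of (4.1) by an amount between $0$ and $\mu_f^{1/3}c_nN^{2/3}$.

The energy determines the height distribution. By (2.6), *every minimizing family satisfies*

$$\|\zeta^*-Z\|\le\big(\sqrt{2c}+o(1)\big)N^{-2/3}. \tag{4.2}$$

Thus the heights fill the interval $I$, and they lie more than a fixed distance outside it only on an area fraction $O(N^{-4/3})$. In this sense the limiting amplitude is given by (2.4). In physical units it is

$$\mathcal A=\frac{\mu_0}{\rho g}\int_{H_f}^{H_a}M\,dH,\qquad H_f+M(H_f)=H_a=\frac{B_0}{\mu_0}, \tag{4.3}$$

and the troughs lie $\mu_0M(H_f)^2/(2\rho g)$ below the mean level. Neither quantity depends on the surface tension or on the planform. For the Langevin law $M=M_S[\coth(\gamma H)-1/(\gamma H)]$,

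$$\mathcal A=\frac{\mu_0M_S}{\gamma\rho g}\ln\frac{H_f\sinh(\gamma H_a)}{H_a\sinh(\gamma H_f)}. \tag{4.4}$$

The limiting profile also bounds the pattern at finite $N$. Under the dilation $\zeta\mapsto t\zeta(\mathbf x/t)$ the three terms of (2.2) scale as $1$, $t^2$ and $t$. The energy of an equilibrium with its preferred wavenumber is stationary at $t=1$. Hence $\|\zeta\|^2=-E_m\le\int Z\zeta^*ds\le\|Z\|\,\|\zeta\|$, and *at every field such a pattern obeys*

$$\|\zeta\|\le\|Z\|. \tag{4.5}$$

By (4.2), minimizing families approach equality as $N\to\infty$.

### 4.2. The preferred wavenumber

By (3.3), the mean slope of every minimizing family obeys

$$\langle|\nabla\zeta|\rangle\sim\tfrac23c\,N^{2/3}. \tag{4.6}$$

The corresponding length scale dominates the Fourier transform of the topography. *For every $\Lambda\ge1$ and small $\delta$,*

$$\sum_{k\notin[1/(\Lambda\delta),\,\Lambda/\delta]}|\hat\zeta_{\mathbf k}|^2\le C\,(\Lambda^{-1}+\delta^{1/2}). \tag{4.7}$$

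The full sum tends to $\|Z\|^2>0$, and the wavenumber $1/\delta$ is $k_cN^{-1/3}$ in physical units.

To prove (4.7), note that $[\zeta]=z_-+\int_Iu\,dz$. Over any set of non-zero wavevectors, therefore,

$$\sum|\hat\zeta_{\mathbf k}|^2\le2A\int_I\sum|\hat u_{\mathbf k}|^2dz+4V.$$

We apply (3.8) with $\Omega=\kappa^{-2}$. We also apply (3.9) with $t=2/\kappa$, using $J_0\le\frac12$ on $[2,\infty)$. This gives

$$\sum_{k\le\kappa}|\hat\zeta_{\mathbf k}|^2\le C(\kappa^2K+V^{1/4}),\qquad\sum_{k\ge\kappa}|\hat\zeta_{\mathbf k}|^2\le\frac C\kappa\int_IL\,dz+4V. \tag{4.8}$$

With (3.3), the bound (4.7) follows.

Consider in particular the hexagonal patterns whose contours, within one cell of inradius $a$, are at most $\Gamma$ times as long as the cell boundary. Here $\Gamma\ge1$ is any fixed number; it prevents a cell from holding ever more peaks. For a large fixed $\Lambda$, the band in (4.7) carries at least half the variance. The fundamental wavenumber $2\pi/(\sqrt3a)$ is therefore at most $\Lambda/\delta$. On the other hand $L\le2\Gamma/a$, so the second inequality of (4.8) with $\kappa=1/(\Lambda\delta)$ gives $a\le C\Gamma\Lambda\delta$. Hence *the preferred wavenumber of hexagons lies between two positive multiples of $k_cN^{-1/3}$.* For a linear law it decays as $B_0^{-2/3}$.

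For ridges the prefactor can be found exactly. Let $\mathcal C$ consist of the profiles $\zeta(x_1)$ that rise once and fall once per wavelength $2a$. *Then $c=c_1$, and the physical wavenumber of every minimizing family satisfies*

$$k/k_c\sim\pi\,\big(2K_1/(AN)\big)^{1/3}. \tag{4.9}$$

For the proof, take an optimal family. We may average $\mathbf b$ over $x_2$ and drop $b_2$, since this does not increase $K$ or $V$. We stretch each pair to $a=1$, place its crest at $x_1=0$, and mark the new values by a tilde. By (3.1) and (3.3), $\tilde S^2\tilde K\to4c^3/27$. Since $\tilde S=\max\zeta-\min\zeta$, (3.7) gives $\liminf\tilde S\ge A$, so $\tilde K$ is bounded.

At each height the liquid occupies one interval $(x_-(z),x_+(z))$ per period, and $x_+$ and $-x_-$ are non-increasing. Along a subsequence these functions converge pointwise on $I$ by Helly's theorem, $b_1$ converges weakly in $L^2$, and $b_z\to0$. In the limit $x_+-x_-=2\Theta$ is continuous, so both end points are continuous in the interior of $I$.

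Flux conservation passes to the limit. It gives $\partial_1b_1=-(1+M'(\bar H))/\bar M$ in the open liquid region and $\partial_1b_1=-1/\bar M$ in the open gap. The square of an affine function of slope $q$ has integral at least $q^2l^3/12$ over an interval of length $l$. We apply this with $l=2\Theta$ and $l=2(1-\Theta)$. Since $\nu$ converges almost everywhere, weak lower semicontinuity yields $\liminf\tilde K\ge K_1$.

Thus $c\ge c_1$, and equality holds by (3.2). This forces $\tilde S\to A$. Finally $a=\tilde S/S\sim3A\delta/(2c_1)=\delta\,(A/2K_1)^{1/3}$, which is (4.9).

### 4.3. The shape of the peaks and their harmonics

For the linear law, $h=1/(1+\chi s)$ and

$$Z(s)=\frac\chi2\Big[\frac1{(1+\chi s)^2}-\frac1\mu\Big],\qquad z_+=\frac{\chi^2}{2\mu},\qquad z_-=-\frac{\chi^2}{2\mu^2},\qquad\|Z\|^2=\frac{\chi^4}{12\mu^3}. \tag{4.10}$$

The crests of the limiting profile are $\mu$ times as high as its troughs are deep. In (2.11) and (2.12) we now have $m=\mu$ and $|dz|/\bar M^2=d\Theta/(1+\chi\Theta)$, so that

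$$K_1=\frac{\chi(\mu^2-8\mu+1)+3\mu(\mu+1)\ln\mu}{18\chi^3}.$$

As an example take $\chi=1$. Then

$$S_1=\tfrac38,\qquad K_1=\ln2-\tfrac{11}{18},\qquad S_2=\tfrac\pi8,\qquad K_2=\tfrac5{36}\big(\tfrac74-3\ln2+\tfrac{\pi^2}{12}\big).$$

This gives $c_1\approx0.427$ and $c_2\approx0.415$. Since $c_1$ is exact, hexagonal peaks have less energy than all the ridges of §4.2 at strong fields. The integral in (3.11) equals $\int_{1/2}^1H^{-1/3}(1-H)(2H-1)\,dH$, which is at least $(4/3)^{1/3}/24$ by Jensen's inequality. Hence $0.24<c<0.42$ for the class of all periodic surfaces.

We turn to the harmonic content, for which no limit in $N$ is needed. Let $\Pi$ be the projection onto any three pairs $\pm\mathbf k_i$ of non-zero wavevectors, for instance the fundamental hexagonal mode. Put $e=\|\zeta^*-Z\|/\|Z\|$. *If $e<1$, then*

$$\frac{\|\Pi\zeta\|}{\|\zeta\|}\le\frac{\sqrt{18/\mu}+e}{1-e}. \tag{4.11}$$

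Indeed, there is a uniformly distributed function $s(\mathbf x)$ with $\zeta=\zeta^*(s)$ almost everywhere (Ryff 1970). The function $\zeta_0=Z(s)$ satisfies $\|\zeta-\zeta_0\|=e\|Z\|$. A sum of six Fourier modes is bounded by $\sqrt6$ times its root mean square, and $\zeta_0-z_-$ is non-negative with mean $|z_-|$. Therefore

$$\|\Pi\zeta_0\|^2=\langle(\zeta_0-z_-)\,\Pi\zeta_0\rangle\le\sqrt6\,|z_-|\,\|\Pi\zeta_0\|.$$

Since $z_-^2=3\|Z\|^2/\mu$ by (4.10), the triangle inequality gives (4.11).

It remains to bound $e$. Using $\mu s\le1+\chi s$ in (2.12), we find

$$S_2\le2\sqrt\chi\int_0^\infty\frac{\sqrt t\,dt}{(1+t)^3}=\frac{\pi\sqrt\chi}4,\qquad K_2\le\frac5{36}\Big(\frac14+\frac13\Big)=\frac{35}{432}.$$

Let $\zeta$ be any surface whose energy does not exceed that of the hexagonal trial surface with physical wavenumber $k$, for which $a=2\pi k_c/(\sqrt3kN)$. Then (2.6) and (2.14) yield

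$$e^2\le\frac{24\mu^3}{\chi^4}\Big[\frac{\sqrt{3\chi}}{8N}\frac k{k_c}+\frac{35\pi^2}{324N^2}\frac{k_c^2}{k^2}\Big]. \tag{4.12}$$

By (2.1), $N>2$ whenever $\varepsilon\ge0$. Consequently, *for hexagonal patterns of least energy at the fixed wavenumber $k_c$,*

$$\|\Pi\zeta\|/\|\zeta\|=O(\chi^{-1/4})\qquad(\chi\to\infty), \tag{4.13}$$

*uniformly for all $\varepsilon\ge0$.* If the wavenumber is free, we may take $k=k_c\chi^{-1/6}$ in (4.12), and the bound improves to $O(\chi^{-1/3})$.

## 5. Discussion and Conclusion

We have derived the leading two terms of the least energy of the normal field instability at large Bond number, with no assumption on the planform. They determine the height distribution (4.2) and the lateral scale (4.7). The results hold for any susceptibility and for the Langevin law, whereas the expansion of Friedrichs & Engel (2001) requires a linear law of small susceptibility. The decrease of the wavenumber that they found near onset has a counterpart at strong fields, where it follows the power $B_0^{-2/3}$.

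Equation (4.13) answers the closing question of Gollwitzer *et al.* (2006) for the patterns of least energy of a linearly magnetizable liquid. The higher harmonics do not stay small. At large susceptibility they carry almost the whole variance of the surface, already at the critical field.

The experiment of these authors lies outside the asymptotic range. Their material parameters give $N\approx17$ at $20.1$ mT, where (4.4) yields $7.7$ mm against about $5$ mm measured, and the peaks are only half as high as they are far apart. Our results therefore do not explain the small maximum of the wavenumber observed near onset. Because real liquids saturate, a quantitative test calls for a smaller interfacial tension or density contrast, and for a vessel that allows the number of peaks to adjust.

Overhanging surfaces and metastable branches have not been treated, and (4.2) does not exclude exceptional peaks on a vanishing fraction of the area. The exact value of $c$ for two-dimensional planforms, and the planform that attains it, remain open.
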